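\documentclass[11pt]{amsart}

\usepackage{amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the ruled sphere eversion]{A short proof of the analytic sphere eversion by ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sphere eversion, Boy surface, ruled surfaces}

\begin{document}
\begin{abstract}
A.~Bednorz and W.~Bednorz everted the sphere by explicit formulas built on ruled surfaces, with a minimal list of topological events and with a variant through a Boy surface. We give a short proof of their theorem. With a different height function the double and triple points are found in closed form, and the events are the critical points of two elementary functions. A small perturbation then realizes all fourteen events of Morin's list in nondegenerate form.
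\end{abstract}
\maketitle

\section{Introduction}

An eversion of the sphere is a regular homotopy, that is, a $C^1$-continuous path of immersions $S^2\to\R^3$, joining the antipodal map to the identity. Its existence is due to Smale \cite{smale}. Pictures came later \cite{phil,mp}, followed by Morin's equations \cite{morin}, algebraic halfway models \cite{apery} and numerical eversions \cite{sull}. Further geometric constructions are given in \cite{cherit,sauv}. The complexity of an eversion is measured by its topological events, recalled in Appendix \ref{events}. A quadruple point cannot be avoided \cite{bmax}, and Morin's minimal list \cite{mp,apery,sull} has fourteen entries:
\begin{equation}
D_0,\quad D_0,\quad 2T_+,\quad Q\text{ and }5D_1,\quad 2T_-,\quad D_2,\quad D_2.\label{list}
\end{equation}
As in \cite{bb}, the word minimal refers to this list, and no lower bound is proved here.

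Bednorz and Bednorz \cite{bb} combined explicit formulas with this economy of events. Their eversion has the events \eqref{list}, except that one $D_0$, one $D_1$ and one $D_2$ are merged into a lasting contact of the two poles. The verification is long. The double curves require estimates of a polynomial in four variables, and the triple points require a $4\times4$ determinant and a discriminant.

We prove the same theorem with a better choice of ruled surfaces. From \cite{bb} we keep the horizontal coordinates, the halfway surfaces, the method of closing the cylinder (which has its origin in \cite{morin}), the smoothing for odd $n$, and the use of half-sums and half-differences of angles. The new ingredient is the height function. It makes the immersion condition a sum of squares, makes the double point equation linear, and turns the preimages of a point into roots of one cubic. It also carries the surface straight to a hyperboloid of revolution, so no separate unfolding is needed. No result of \cite{bb} is assumed.

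We first evert a cylinder, then close it to a sphere, and finally make the sphere round. The theorem is stated in the Summary and proved in Appendices \ref{smooth}--\ref{boy}. Appendix \ref{poles} goes beyond \cite{bb}: it separates the poles and obtains \eqref{list} literally.

\section{Everting the cylinder}

We write points of space as $(w,z)\in\C\times\R$, with $w=x+iy$, and points of the cylinder as $(h,u)\in\R\times S^1$, with $u=e^{i\phi}$. Fix an integer $n\geq2$. For real $t$ and $p\geq0$ consider the ruled surface
\begin{equation}
w=(t+ih)u+ip\bar u^{n-1},\qquad z=th+p\re\big((t+ih)u^n\big).\label{ruled}
\end{equation}
It is immersed whenever $(t,p)\neq(0,0)$ (Appendix \ref{smooth}). At $t=0$, $p=1$ it is the halfway surface of \cite{bb}, up to the sign of $z$. At $t=\pm1$, $p=0$ it is the hyperboloid $|w|^2=1+z^2$. We pass from one hyperboloid to the other along $p=1-t^2$, $-1\leq t\leq1$.

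If $p>0$, dividing $t,p,h$ by $p$ divides $w$ by $p$ and $z$ by $p^2$. To study self-intersections we may therefore take $p=1$ and let $t$, which now stands for $t/p$, increase through $\R$.

Let $n=2$ and $p=1$. The pairs of points with the same image form a surface with coordinates $(\sigma,r)\in S^1\times\R$, on which the time is
\begin{equation}
t=\frac{2-r^2}{2+r^2}\,\sin2\sigma\label{double}
\end{equation}
(Appendix \ref{dbl}). Apart from a quadruple point at the origin at $t=0$, the triple points are
\begin{equation}
t=\tfrac13\sin2\psi\neq0,\qquad w=2te^{-i\psi},\qquad z=t\cos2\psi\label{triple}
\end{equation}
(Appendix \ref{trp}). The critical points of these two time functions, together with the quadruple point, give all the events of the cylinder. They are listed in Table \ref{tev}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$t/p$&$-1$&$-1/3$&$0$&$1/3$&$1$\\
\hline
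events&$D_0$&$2T_+$&$Q$ and $4D_1$&$2T_-$&$D_2$\\
\hline
\end{tabular}
\medskip
\caption{The events of the cylinder \eqref{ruled} for $n=2$.}\label{tev}
\end{table}

\section{Closing the cylinder}

Let $S^2=\{(v,Z)\in\C\times\R:|v|^2+Z^2=1\}$. We identify the sphere without its poles with the cylinder by $u=v/|v|$, $h=Z/|v|^n$. Put $\kappa=(n-1)/2n$ and $\hat\C=\C\cup\{\infty\}$. Since $2\kappa<1$, the map $w\mapsto w(1+|w|^2)^{-\kappa}$ is a diffeomorphism of the plane. Hence
\begin{equation}
W=\frac{(1+|w|^2)^\kappa}{\bar w},\qquad H=\frac{z}{1+|w|^2}\label{close}
\end{equation}
is a diffeomorphism of space onto the part $W\neq0$ of $\hat\C\times\R$. Substituting \eqref{ruled} in \eqref{close} gives the case $\mu=1$ of
\begin{equation}
W=N^\kappa v/\bar a,\qquad H=b/N,\label{main}
\end{equation}
where
\begin{equation}
\begin{aligned}
g&=t(\mu|v|^n+1-\mu),& a&=g+i\mu Z+ip\bar v^n,\\
N&=|a|^2+\mu|v|^{2n},& b&=gZ+p\re\big((g+iZ)v^n\big).
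\end{aligned}\label{abn}
\end{equation}
Indeed, for $\mu=1$ we have $w=au/|v|^n$, $z=b/|v|^{2n}$ and $1+|w|^2=N/|v|^{2n}$. Formula \eqref{main} makes sense at the poles too, and it immerses the whole sphere (Appendix \ref{closed}). We return to ordinary space by the diffeomorphism
\begin{equation}
E:\hat\C\times\R\to\R^3\setminus\{0\},\qquad E(W,H)=e^H\,\frac{(4W,\;4-|W|^2)}{4+|W|^2}.
\end{equation}

\section{Rounding the sphere}

At $t=\pm1$, $p=0$ we lower $\mu$ from $1$ to $0$. For $\mu<1$ the map \eqref{main} is an embedding with finite $W$ (Appendix \ref{closed}). At $\mu=0$ we have $g=a=t$ and $N=1$, so $(W,H)=t(v,Z)$. To remove the distortion caused by $E$ we set
\begin{equation}
F=\frac{E(\mu W,\mu H)-E(0,0)}{\mu}.\label{final}
\end{equation}
The differential of $E$ at $(0,0)$ is the identity, so \eqref{final} extends analytically to $\mu=0$, with the value $(W,H)$. For every $\mu$, the map $F$ is \eqref{main} followed by an embedding of the ambient space. It is thus enough to study \eqref{main}.

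\section{Summary}

The whole process consists of the three stages of Table \ref{tpar}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
stage&$t$&$p$&$\mu$\\
\hline
first&$-1$&$0$&$0\to1$\\
\hline
central&$-1\to1$&$1-t^2$&$1$\\
\hline
last&$1$&$0$&$1\to0$\\
\hline
\end{tabular}
\medskip
\caption{The parameters of the eversion.}\label{tpar}
\end{table}

\begin{theorem}
For every $n\geq2$, the maps $F$ given by \eqref{main}, \eqref{abn}, \eqref{final} and Table \ref{tpar} form a regular homotopy from the antipodal map of $S^2$ to the identity. They are embeddings for $\mu<1$. In the central stage, away from the poles, they are the ruled surfaces \eqref{ruled} followed by a fixed embedding of $\R^3$. Moreover:
\begin{enumerate}
\item[(a)] The maps are real-analytic if $n$ is even or $t=0$. For odd $n$, replacing $|v|^n$ in $g$ by $(|v|^{2n}+\delta^2)^{1/2}$, with small $\delta>0$, gives an eversion by real-analytic maps with the same halfway surface.
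\item[(b)] The halfway surface $t=0$ has a rotational symmetry that exchanges its sides. For odd $n$ it doubly covers an immersed projective plane. For $n=3$ this is a Boy surface, with a single triple point and a double curve lying over a trifolium.
\item[(c)] For $n=2$ the events away from the poles are exactly those of Table \ref{tev}, and all are nondegenerate. The poles touch during the central stage. The two polar caps cross as saddles if $|t|<p$, and otherwise meet only at the poles.
\item[(d)] For $n=2$ and small $\varepsilon>0$, replacing $H$ by $H-\varepsilon t\mu Z/\sqrt N$ gives an eversion by real-analytic maps whose events are exactly \eqref{list}, all nondegenerate.
\end{enumerate}
\end{theorem}

The polar contact in (c) is of the same kind as in \cite{bb}, where the saddle is the fifth $D_1$ point and its appearance and disappearance are called $D_{01}$ and $D_{21}$. As there, the ruled surfaces for $n=2$ satisfy equations of degree at most six, and the open Boy surface satisfies one of degree at most five (Appendix \ref{boy}).

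\appendix

\section{Smoothness of the ruled surfaces}\label{smooth}

Put $s=\sin n\phi$ and $c=\cos n\phi$, so that $z=h(t-ps)+ptc$. Then
\begin{align*}
w_h&=iu,& w_\phi&=u\big[(n-1)pc-h+i\big(t-(n-1)ps\big)\big],\\
z_h&=t-ps,& z_\phi&=-np(hc+ts).
\end{align*}
Thus $dw$ has rank two unless $h=(n-1)pc$. In that case its kernel is spanned by $\big(t-(n-1)ps\big)\partial_h-\partial_\phi$, and the value of $dz$ on this vector is
\[
\big(t-(n-1)ps\big)(t-ps)+np\big((n-1)pc^2+ts\big)=t^2+(n-1)p^2(s^2+nc^2)>0.
\]

\section{Smoothness and symmetry of the closed surfaces}\label{closed}

\subsection*{The poles} At $v=0$ we have $a=t(1-\mu)\pm i\mu\neq0$ in all three stages. Also $a=t\neq0$ everywhere when $\mu=0$. So $N>0$, and \eqref{main} is a well-defined map to $\hat\C\times\R$, as smooth as $g$. Near a pole, $W$ is $v$ times a nonvanishing function, so $W$ is a local coordinate. With Appendix \ref{smooth}, this shows that the central stage consists of immersions. Only the poles have $W=0$.

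For $n=2$ and $\mu=1$, near the pole $Z=\pm1$ we have $a=\pm i+O(|v|^2)$ and $b=\pm(t|v|^2-p\im v^2)+O(|v|^4)$. Hence $W=\pm iv+O(|v|^3)$, and the caps are the graphs
\begin{equation}
H=\pm\big(t|W|^2+p\im W^2\big)+O(|W|^4).\label{caps}
\end{equation}
They touch at $W=0$ and cross as saddles when $|t|<p$. For $|t|\geq p$ they have no other common point, since the cylinder then has at most one double point, the origin (Appendix \ref{dbl}).

\subsection*{The first and last stages} Here $p=0$ and $t=\pm1$. Then $a\neq0$, and $W$ is $v$ times a nonvanishing function of $Z$. Away from the poles,
\[
|W|^2=\frac{(R+\mu)^{2\kappa}}{R},\qquad\text{where}\quad R=\frac{|a|^2}{|v|^{2n}}=\Big(\mu+\frac{1-\mu}{|v|^n}\Big)^2+\frac{\mu^2Z^2}{|v|^{2n}}.
\]
As $|v|^2=1-Z^2$, the function $R$ has positive derivative in $Z^2$. As $2\kappa<1$, the function $|W|$ has negative derivative in $Z^2$. Now $\partial_\phi$ changes only $\arg W$, while $\partial_Z$ changes $|W|$ if $Z\neq0$ and changes $H=gZ/N$ if $Z=0$. So the map is an immersion. For $\mu<1$ it is injective: $|W|$ determines $Z^2$, the sign of $H$ is that of $tZ$, and $W$ then determines $v$. The same argument applies at $\mu=1$ away from the poles.

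\subsection*{Regularity} The only term that may fail to be analytic is $t\mu|v|^n$ in $g$, for odd $n$. It is of class $C^1$, and $(|v|^{2n}+\delta^2)^{1/2}\to|v|^n$ in $C^1$ as $\delta\to0$. Immersions form a $C^1$-open set and the path is compact, so the replacement in (a) preserves regularity. It changes nothing where $t\mu=0$, that is, at the two ends and halfway.

\subsection*{Symmetry} Let $\omega=e^{i\pi/n}$. The substitution $(t,v,Z)\mapsto(-t,\omega v,-Z)$ changes the signs of $g$ and $a$ and preserves $b$ and $N$. So it takes $(W,H)$ to $(-\omega W,H)$. At $t=0$, an orientation-reversing map of the sphere thus corresponds to a rotation of space. For odd $n$, the $n$th power of the former is the antipodal map and that of the latter is the identity. So the halfway immersion factors through the projective plane.

\section{Topological events}\label{events}

We use the standard events \cite{mp,apery,sull}. A moving immersed surface sweeps out sheets in space-time $\R^4$. Where two, three or four of them meet transversally, they intersect in a surface, a curve or a point. Transversality at a fixed time fails exactly at the critical points of time on these intersections.
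\begin{itemize}
\item A nondegenerate minimum, saddle or maximum of time on the double surface is an event $D_0$, $D_1$ or $D_2$. It is the birth, reconnection or death of double curves.
\item A nondegenerate minimum or maximum on the triple curve, with sheets pairwise transverse at that time, is an event $T_+$ or $T_-$. It is the birth or death of two triple points.
\item A transverse meeting of four sheets, any three of which are transverse at that time, is an event $Q$.
\end{itemize}
For two graphs with height difference $\Delta$, a $D$ event is a point where $\Delta$ and its spatial gradient vanish, while its spatial Hessian is invertible and its time derivative is nonzero.

\section{Double points}\label{dbl}

Let $n=2$ and $p=1$. Then \eqref{ruled} reads
\begin{equation}
w=(t+ih)u+i\bar u,\qquad z=th+\re(wu).\label{two}
\end{equation}
Two distinct points with the same $w$ have different $u$. An ordered pair of points with different $u$ can be written uniquely as
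\[
\phi_{1,2}=\sigma\pm\tau,\qquad h_{1,2}=k\pm r\sin\tau,
\]
with $\sigma\in\R/2\pi\mathbb Z$, $0<\tau<\pi$ and $k,r\in\R$. Exchanging the points takes $(\sigma,r)$ to $(\sigma+\pi,-r)$. Put $S=\sin2\sigma$ and $C=\cos2\sigma$. Then
\[
e^{-i\sigma}w_{1,2}=(t+ik\pm ir\sin\tau)e^{\pm i\tau}+(S+iC)e^{\mp i\tau},
\]
and half the difference of these two numbers is $[C-k+i(t-S+r\cos\tau)]\sin\tau$. So $w_1=w_2$ exactly when
\begin{equation}
k=C,\qquad t=S-r\cos\tau.\label{hor}
\end{equation}
Half their sum then gives the common value
\begin{equation}
w=2ie^{-i\sigma}\cos\tau-re^{i\sigma},\label{wval}
\end{equation}
and by \eqref{two}
\begin{equation}
\frac{z_1-z_2}{2\sin\tau}=tr-\im(we^{i\sigma})=r(t+S)-2\cos\tau=2rS-(2+r^2)\cos\tau.\label{ver}
\end{equation}
This vanishes exactly when $\cos\tau=2rS/(2+r^2)$. The right side has modulus at most $1/\sqrt2$, so each $(\sigma,r)$ gives exactly one $\tau$. Substituting in \eqref{hor} proves \eqref{double}. We have solved three equations for $k$, $t$ and $\tau$ in turn, each with nonzero derivative, so the sheets are transverse in space-time.

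The critical points of \eqref{double} are of two kinds, both nondegenerate.
\begin{itemize}
\item $r=0$, $S=\pm1$. Up to the exchange, these are one minimum $t=-1$ and one maximum $t=1$. They are the events $D_0$ and $D_2$, both at the origin.
\item $r^2=2$, $S=0$. Up to the exchange, these are four saddles with $t=0$. They are the events $D_1$, at $w=\pm\sqrt2,\pm i\sqrt2$, $z=0$.
\end{itemize}
There are no double points for $|t|>1$, and only the origin for $|t|=1$. At $t=0$ the double set consists of the $x$ and $y$ axes ($S=0$) and a curve over the quadrifolium $w=\mp\sqrt2e^{-i\sigma}\cos2\sigma$ ($r=\pm\sqrt2$).

\section{Triple and quadruple points}\label{trp}

We keep $n=2$ and $p=1$. Eliminating $h=\im(w\bar u)-\cos2\phi$ from \eqref{two}, we see that the preimages of $(w,z)$ correspond to the $u\in S^1$ with
\begin{equation}
\re(w\bar u)=t+\sin2\phi,\qquad z=t\im(w\bar u)-t\cos2\phi+\re(wu).\label{pre}
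\end{equation}

\subsection*{The case $t\neq0$} Adding $it$ times the first equation to the second, we combine them into $tu^2+it^2+z=it\bar wu+\re(wu)$. For $|u|=1$ this is the cubic
\begin{equation}
u^3-\gamma u^2+(z/t+it)u-\xi=0,\qquad \xi=\frac{\bar w}{2t},\quad\gamma=\bar\xi+2it\xi.\label{cubic}
\end{equation}
In particular there is no quadruple point. If all roots of $u^3-e_1u^2+e_2u-e_3$ lie on the unit circle, then by Vieta's formulas
\begin{equation}
|e_3|=1,\qquad e_2=e_3\bar e_1.\label{vieta}
\end{equation}
For \eqref{cubic} these conditions are
\begin{equation}
|\xi|=1,\qquad \xi^2=z/t+3it,\label{xi}
\end{equation}
which is \eqref{triple} with $\xi=e^{i\psi}$. Conversely, \eqref{xi} gives $|\gamma|^2=1-8t^2<1$ and turns \eqref{cubic} into
\[
u^2\,\frac{u-\gamma}{1-\bar\gamma u}=\xi.
\]
The left side is a Blaschke product of degree three, so it is a threefold covering of the unit circle. Hence there are three distinct roots on the circle.

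Near such a cubic the roots $u_j$ are coordinates on the space of monic cubics. There the equations $|u_j|=1$ and the equations \eqref{vieta} regularly cut out the same three-dimensional manifold. The three real equations \eqref{xi} have independent differentials in the coordinates $(\xi,z,t)$ of space-time. Hence so do the three functions $|u_j|$, and the sheets $|u_j|=1$ are transverse.

The function $\frac13\sin2\psi$ has two nondegenerate minima and two nondegenerate maxima. At these times the sheets are pairwise transverse, by Appendix \ref{dbl}. So we have two events $T_+$ at $t=-1/3$ and two events $T_-$ at $t=1/3$.

\subsection*{The case $t=0$} If $w\neq0$, the equation $z=\re(wu)$ has at most two solutions on the circle. If $w=0$, then \eqref{pre} gives $z=0$ and $u=\pm1,\pm i$. By \eqref{two}, the four sheets at the origin have the tangent hyperplanes
\[
z=\pm x-t,\qquad z=\pm y+t.
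\]
These four equations are independent, and any three remain independent at $t=0$. This is an event $Q$. The proof of (c) is complete.

\section{The Boy surface and the degrees}\label{boy}

Let $n=3$, $t=0$ and $p=1$. Eliminating $h$ from \eqref{ruled} gives $z=\re(wu^2)$ and $\re(w\bar u)=\sin3\phi$. So the preimages of $(w,z)$ in the projective plane correspond to the common roots $U=u^2\in S^1$ of
\[
A=wU^2-2zU+\bar w,\qquad B=U^3-i\bar wU^2-iwU-1.
\]
If $w=0$, then $z=0$ and $U^3=1$. This is a triple point, with the three independent tangent planes $z=\re(wU)$. If $w=\rho e^{i\psi}$ with real $\rho\neq0$, there are at most two preimages, and
\[
B-\Big(U-\frac w{\bar w}\Big)\frac Aw=2iu^3\im\frac{\alpha u}{w},\qquad \alpha=2z+\rho e^{3i\psi}-i\rho^2.
\]
Two distinct common roots therefore force $\alpha=0$, that is,
\[
w=e^{i\psi}\sin3\psi,\qquad z=-\tfrac14\sin6\psi,
\]
a curve over a trifolium. Conversely, on this curve $|z|<|w|$, so $A$ has two distinct roots $u_1^2,u_2^2$ on the circle, and both are roots of $B$. The two sheets $\im(\alpha u_j/w)=0$ are transverse, since $d\alpha$ has rank two there. The pole is a simple point. This completes the proof of (b).

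All our polynomials in $u$ or $U$ have coefficients affine in $x,y,z$. The open Boy surface lies in the zero set of the resultant of $A$ and $B$, of degree at most $2+3$. For $n=2$ and $t\neq0$, take the resultant of \eqref{cubic} and its conjugate reciprocal cubic, of degree at most $3+3$. For $n=2$ and $t=0$, take that of the two equations \eqref{pre}, of degree at most $4+2$. None of these resultants vanishes at $w=0$ for large $z$.

\section{Separating the poles}\label{poles}

It remains to prove (d). The perturbation is analytic and vanishes at $\mu=0$, so for small $\varepsilon$ we still have an eversion. It leaves $W$ and the halfway surface unchanged and respects the symmetry of Appendix \ref{closed}. Each event of Table \ref{tev} is a nondegenerate solution of a system of equations, so it persists by the implicit function theorem. By compactness, new events can arise only near the contact of the poles.

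There we have just two sheets, graphs over $W$. Let $\Delta(W)$ be the northern height minus the southern one. It is even in $W$, by the symmetry $v\mapsto-v$, so $W=0$ is a critical point. The critical value is
\[
\Delta(0)=2t\Big(\frac{1-\mu}{N}-\frac{\varepsilon\mu}{\sqrt N}\Big),\qquad N=t^2(1-\mu)^2+\mu^2.
\]

\subsection*{Near a time with $|t|\neq p$} By \eqref{caps} the Hessian is invertible, so for small $\varepsilon$ there is no other critical point nearby. The events are thus the zeros of $\Delta(0)$. In the central stage $\Delta(0)=-2\varepsilon t$, which gives one $D_1$ at $t=0$. In the other two stages the Hessian is definite, and $\Delta(0)$ has one simple zero, at $\mu=1-\varepsilon+O(\varepsilon^2)$. This gives a $D_0$ in the first stage and a $D_2$ in the last.

\subsection*{Near a time with $|t|=p$} We show that there is no event. Since $\Delta(0)\neq0$, only $W\neq0$ matters, and by symmetry we may take $t>0$. After the rescaling of Section 2, $t$ is close to $1$, and the perturbation subtracts $\varepsilon tmh$ from $z$. Here $m=\sqrt{1+p^2|w|^2}$, with the original value of $p$. The pairs of points near the two poles with the same $w$ are given by \eqref{hor} with large $r$. By \eqref{ver} and \eqref{wval}, their height difference is $2r\Phi\sin\tau$, where
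\[
\Phi=t+S+\frac{2(t-S)}{r^2}-\varepsilon tm,\qquad |w|^2=r^2+4S(t-S)+\frac{4(t-S)^2}{r^2}.
\]
For $r$ beyond a bound independent of $\varepsilon$ we have $\partial_rm\geq m/(2r)$, hence
\[
\partial_r\Phi\leq\frac{4(S-t)}{r^3}-\frac{\varepsilon tm}{2r}.
\]
This is negative if $S\leq t$. If $S>t$ and $\Phi=0$, then $\varepsilon tm>1$, and it is again negative for large $r$. So the height difference never vanishes together with its derivative, and the sheets are never tangent.

The perturbation therefore adds exactly one $D_0$, one $D_1$ and one $D_2$ to Table \ref{tev}, which gives \eqref{list}.\qed

\end{document}
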